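\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\sA{\mathbf A}
\newcommand\sB{\mathbf B}
\newcommand\sH{\mathbf H}
\newcommand\sT{\mathbf T}
\newcommand\res{\mathbin\restriction}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\Th{Th}
\DeclareMathOperator\tc{tc}
\DeclareMathOperator\stc{\mathbf{tc}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Hereditarily bounded sets via Robinson's test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Je\v r\'abek's theorem that, for each $k\in\omega$, the theory of sets hereditarily of size
at most~$k$ is decidable, and is axiomatized by extensionality, acyclicity, and axioms saying that the sets are exactly
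the collections of at most $k$ objects. The proof consists of one lemma on extending finite injections, followed by
Robinson's test. A further induction recovers his description of elementary equivalence of tuples, with smaller
bounds, and his quantifier elimination result.
\end{abstract}

\section{Introduction}

Vaught's set theory~\cite{vaught} asserts, for every~$n$, that any $n$ objects form a set. It is essentially
undecidable, but its restriction to $n\le k$ is not. The restricted theory has a natural model
$\sH_k=\langle H_k,{\in}\rangle$, where $H_k$ is the least family that has all its subsets of size at most~$k$ as
elements. Je\v r\'abek~\cite{jer}, following a sketch in~\cite{jer-mo}, proved that a simple recursive theory~$S_k$
axiomatizes $\Th(\sH_k)$, which is therefore decidable. He also showed that the type of a tuple is determined by its
transitive closure, with explicit bounds on how much of the closure a formula can see.

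These results have relatives in the theory of term algebras, which goes back to Malcev's quantifier elimination for
locally free algebras~\cite{malcev}. Comon~\cite{comon} and Comon, Haberstrau, and Jouannaud~\cite{chj} treated quotients
of term algebras. The latter paper proves decidability modulo any finite set of equations whose variables occur at
depth at most one. This covers the bare decidability of~$\sH_k$, as the identities of the operation
$\{x_0,\dots,x_{k-1}\}$ are generated by such equations. Recently, Carolillo, Jia, Khoussainov, and
Sklinos~\cite{cjks} revisited Malcev's completeness theorem using games, and derived from his quantifier elimination
that locally free algebras without indecomposable elements have a model complete theory. We will not use any of these
results.

The completeness proof in~\cite{jer} is an Ehrenfeucht--Fra\"\i ss\'e argument. Its main step
\cite[Lemma~2.9]{jer} extends an isomorphism between truncated transitive closures. The extension is built in two stages,
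and shown to be injective by a minimal counterexample and two cases, each following descending chains. The difficulty
is that a new element may lie just below the truncation, or may be assembled entirely from old elements, so that its
image is already forced.

Our purpose is to give a proof in which this difficulty does not arise. By Robinson's test, it is enough to map finitely
many elements of a model into a submodel. In a suitable language, a submodel is closed both under taking members and
under forming sets. Hence \emph{every new element has a new member}, and under this hypothesis injectivity takes a few
lines. The whole proof is in Section~\ref{sec:compl}, and it needs no games, no isomorphisms of transitive closures, and
no recursively defined bounds. Section~\ref{sec:eleq}, which is not needed for completeness or decidability, deduces the
quantitative results from the same lemma.

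We borrow from~\cite{jer} the embedding of $\sH_k$ into all models, the device of sending unconstrained points to widely
spaced iterated singletons and continuing by $\in$-recursion, and the argument that types determine transitive closures.
Model completeness is also known, as a consequence of the full analysis of types \cite[Remark~2.16]{jer}. Our
contribution is to prove it first, by isolating Lemma~\ref{lem:ext}, and to reduce the quantitative problem to that lemma
one point at a time.

\section{Completeness and decidability}\label{sec:compl}

Fix $k\in\omega$. We begin with the axioms from~\cite{jer} and some notation.

\begin{Def}
The theory $S_k$, in the language $\{\in\}$, has the following axioms:
\begin{itemize}
\item there is an empty set, and $\{x_0,\dots,x_{k-1}\}$ exists for all $x_0,\dots,x_{k-1}$;
\item sets with the same members are equal (\emph{extensionality});
\item no set has $k+1$ distinct members;
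\item for each $n\ge1$, there is no cycle $x_0\in x_1\in\dots\in x_n=x_0$ (\emph{acyclicity}).
\end{itemize}
\end{Def}

Plainly $\sH_k\vDash S_k$. Throughout, $\sA$ and $\sB$ are models of~$S_k$, with domains $A$ and~$B$.

\begin{Def}
For $u\in A$, let $u^\sA=\{t\in A:t\in^\sA u\}$ be the set of \emph{members} of~$u$. By the axioms, $u\mapsto u^\sA$ is a
bijection from $A$ onto the subsets of~$A$ of size at most~$k$. We write $\{t_0,\dots,t_{r-1}\}^\sA$ for the element with
members $t_0,\dots,t_{r-1}$. For a finite set $X\subseteq A$, the finite sets $\tc_n(X)$ are given by
\[\tc_0(X)=X,\qquad\tc_{n+1}(X)=\tc_n(X)\cup\bigcup_{u\in\tc_n(X)}u^\sA.\]
We also apply $\tc_n$ to elements and tuples. The ambient model will be clear from the argument.

A partial map $f$ from $A$ to~$B$ \emph{respects} $u\in A$ if $u$ and all its members are in $\dom f$, and
\[f(u)^\sB=f[u^\sA].\]
It respects a subset of $A$ if it respects each element of that subset.
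\end{Def}

All the combinatorics of the proof is in the following lemma.

\begin{Lem}\label{lem:ext}
Let $X,U\subseteq A$ be finite and disjoint, and assume that every $u\in U$ has a member outside~$X$. Then every injection
$f\colon X\to B$ extends to a partial injection from $A$ to~$B$ that respects~$U$.
\end{Lem}
\begin{proof}
We may assume $s=|U|>0$, so that $k\ge1$. Let $z_1,\dots,z_r$ be the distinct members of elements of~$U$ that lie outside
$X\cup U$, and put $Y=X\cup\{z_1,\dots,z_r\}$. The elements $e_0=\varnothing^\sB$, $e_{i+1}=\{e_i\}^\sB$ are distinct by
acyclicity, so there is $m$ such that the finite set $\tc_s(f[X])$ contains no $e_i$ with $i\ge m$. Put
$f(z_j)=e_{m+j(s+1)}$. Since $\tc_s(e_i)=\{e_{i-s},\dots,e_i\}$ for $i\ge s$, we have
\begin{equation}\label{eq:far}
f(z_j)\in\tc_s(f(y))\implies y=z_j\qquad(y\in Y,\ 1\le j\le r).
\end{equation}
In particular, $f$ is injective on~$Y$.

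By acyclicity, we can list $U$ so that members come before the sets containing them. In this order, define
$f(u)=\{f(t):t\in^\sA u\}^\sB$ for $u\in U$. We check that each step keeps $f$ injective.

Starting at~$u$, pass to a member outside~$X$, and repeat while the current element is in~$U$. After at least one and at
most $s$ steps, we reach some~$z_j$. The image of this chain is an $\in^\sB$-chain, hence $f(z_j)\in\tc_s(f(u))$, and
$f(z_j)\ne f(u)$ by acyclicity. Thus $f(u)\notin f[Y]$ by~\eqref{eq:far}. If $f(u)=f(v)$ for an earlier $v\in U$, then
$f[u^\sA]=f[v^\sA]$. As $f$ was injective before this step, $u^\sA=v^\sA$, contrary to extensionality.
\end{proof}

Let $S_k^+$ be the definitional expansion of~$S_k$ by the predicates $y=\{x_0,\dots,x_{r-1}\}$ for $0\le r\le k$. It is
immediate from the definitions that
\begin{equation}\label{eq:emb}
\text{a partial injection that respects $F$ is an embedding on $F$ in the language of $S_k^+$.}
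\end{equation}
A theory is \emph{model complete} if every embedding between its models is elementary. We use \emph{Robinson's test}
(\cite{rob}; see \cite[Theorem~8.3.1]{hodges}): a theory is model complete provided that, for any two of its models
$\sB\subseteq\sA$, each existential formula with parameters in~$B$ that holds in~$\sA$ also holds in~$\sB$.

\begin{Lem}\label{lem:mc}
$S_k^+$ is model complete.
\end{Lem}
\begin{proof}
Let $\sB\subseteq\sA$ be models of~$S_k^+$. They agree on the new predicates, so $b^\sA=b^\sB$ for all $b\in B$. Every
subset of~$B$ of size at most~$k$ is therefore $b^\sA$ for some $b\in B$. By extensionality, every element of
$A\smallsetminus B$ has a member outside~$B$.

Given an existential formula with parameters in~$B$ that holds in~$\sA$, let $F\subseteq A$ be a finite set containing its
parameters and witnesses. Lemma~\ref{lem:ext} applies to $X=B\cap\tc_1(F)$ and $U=F\smallsetminus B$, and extends the
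identity on~$X$ to an injection $f$ into~$B$ that respects~$U$. It also respects $F\cap B$, since it fixes these elements
and their members. By~\eqref{eq:emb}, $f$ embeds $F$ in~$\sB$, fixing the parameters. So the formula holds in~$\sB$, and
Robinson's test applies.
\end{proof}

\begin{Thm}[Je\v r\'abek {\cite[Theorem~2.11]{jer}}]\label{thm:main}
For every $k\in\omega$, the theory $S_k$ is complete. Hence it axiomatizes $\Th(\sH_k)$, and it is decidable.
\end{Thm}
\begin{proof}
Given $\sA\vDash S_k$, define $h\colon H_k\to A$ by the recursion $h(x)=\{h(t):t\in x\}^\sA$. By $\in$-induction on~$x$,
$h(x)=h(y)$ implies $x=y$. As $h$ respects~$H_k$, it is an embedding of models of~$S_k^+$ by~\eqref{eq:emb}, and it is
elementary by Lemma~\ref{lem:mc}. Thus every model of~$S_k$ is elementarily equivalent to~$\sH_k$. Completeness and the
recursiveness of the axioms give decidability.
\end{proof}

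\section{Elementary equivalence of tuples}\label{sec:eleq}

We turn to the finer results of~\cite{jer}. Let $\bar a\in A$ and $\bar b\in B$ be tuples of the same length~$l$. Put
$k^{\le n}=1+k+\dots+k^n$, so that $|\tc_n(\bar a)|\le l\,k^{\le n}$.

\begin{Def}
We write $\bar a\equiv\bar b$ if the two tuples satisfy the same $\in$-formulas in their respective models, and
$\bar a\equiv_n\bar b$ if this holds for formulas of quantifier rank at most~$n$. Let
\[\stc_n(\bar a)=\langle\tc_n(\bar a),{\in}^\sA,\bar a\rangle,\qquad
\stc(\bar a)=\Bigl\langle\bigcup_n\tc_n(\bar a),{\in}^\sA,\bar a\Bigr\rangle.\]
We write $\bar a\sim_n\bar b$ if $\stc_n(\bar a)\simeq\stc_n(\bar b)$, and $\bar a\sim\bar b$ if
$\stc(\bar a)\simeq\stc(\bar b)$.

An \emph{$n$-map on}~$X$ is a partial injection from $A$ to~$B$ that is defined on~$X$ and respects $\tc_m(X)$ for all
$m<n$.
\end{Def}

An $n$-map $f$ on~$X$ sends $\tc_m(X)$ onto $\tc_m(f[X])$ for $m\le n$, by induction on~$m$. Hence $f^{-1}$ is an $n$-map on
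$f[X]$. Also, for $m\le n$ the set $\tc_m(\bar a)$ can be computed inside $\stc_n(\bar a)$. Thus an isomorphism
$\stc_n(\bar a)\simeq\stc_n(\bar b)$ restricts to isomorphisms of all lower levels, and it is an $n$-map on~$\bar a$.

The next lemma removes the hypotheses of Lemma~\ref{lem:ext}, at the price of one level for each point that
violates them.

\begin{Lem}\label{lem:step}
Let $X,U\subseteq A$ be finite, $s=|U|$, and let $f$ be an $s$-map on~$X$. Then $f\res X$ extends to a partial injection that
respects~$U$.
\end{Lem}
\begin{proof}
By induction on~$s$. If Lemma~\ref{lem:ext} applies, we are done. Otherwise, some $u\in U$ satisfies $u\in X$ or
$u^\sA\subseteq X$. Put $X'=X\cup\{u\}\cup u^\sA$. It suffices to find an $(s-1)$-map $f'$ on~$X'$ that agrees with $f$
on~$X$ and respects~$u$. Indeed, the induction hypothesis then extends $f'\res X'$, which respects~$u$, so as to respect
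$U\smallsetminus\{u\}$.

If $u\in X$, then $X'\subseteq\tc_1(X)$, and $f'=f$ works.

If $u^\sA\subseteq X$, put $v=\{f(t):t\in^\sA u\}^\sB$ and $Y=\tc_{s-1}(X)$. Since $f$ respects~$Y$, we have for all $y\in Y$
\[f(y)=v\iff f[y^\sA]=f[u^\sA]\iff y=u.\]
So $f'=(f\res Y)\cup\{\langle u,v\rangle\}$ is a well-defined injection. It respects~$u$, and for $m<s-1$ it respects
$\tc_m(X')=\tc_m(X)\cup\{u\}$.
\end{proof}

\begin{Thm}\label{thm:eleq}
Let $d_k(0)=1$ and $d_k(n+1)=d_k(n)+k^{\le d_k(n)-1}$. Then for all $n\in\omega$,
\begin{align}
\bar a\sim_{d_k(n)}\bar b&\implies\bar a\equiv_n\bar b,\label{eq:up}\\
\bar a\equiv_{l(k^{\le n}-1)}\bar b&\implies\bar a\sim_n\bar b.\label{eq:down}
\end{align}
Consequently, $\bar a\equiv\bar b$ if and only if $\bar a\sim\bar b$.
\end{Thm}
\begin{proof}
For~\eqref{eq:up}, we show by induction on~$n$ that $\bar a\equiv_nf(\bar a)$ whenever $f$ is a $d_k(n)$-map on~$\bar a$. The
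case $n=0$ follows from~\eqref{eq:emb}. Put $m=d_k(n)$, let $f$ be an $(m+k^{\le m-1})$-map on~$\bar a$, and assume
$\sA\vDash\varphi(\bar a,c)$, where $\varphi$ has rank at most~$n$. Apply Lemma~\ref{lem:step} to $X=\tc_m(\bar a)$ and
$U=\tc_{m-1}(c)$, noting that $|U|\le k^{\le m-1}$. The resulting injection $g$ respects~$U$. It also respects
$\tc_{m-1}(\bar a)$, as it agrees with $f$ on~$X$. So $g$ is an $m$-map on $\bar a,c$, and
$\sB\vDash\varphi(f(\bar a),g(c))$ by the induction hypothesis. The same argument applies to~$f^{-1}$. Thus $\bar a$ and
$f(\bar a)$ agree on $\exists y\,\varphi$, and hence on all formulas of rank at most $n+1$.

For the rest we follow \cite[Lemmas 2.5 and~2.6]{jer}. List the elements of $\sT=\stc_n(\bar a)$ level by level. Apart
from~$\bar a$ there are at most $l(k^{\le n}-1)$ of them, and each is a member of an earlier element. Quantifying them in
the diagram of~$\sT$ by bounded quantifiers $\exists y\in x$ gives a formula $\psi_\sT$ that holds of~$\bar b$ just when
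$\sT$ embeds in $\stc_n(\bar b)$. If $\bar a$ and $\bar b$ agree on all formulas of this form, then the finite structures
$\stc_n(\bar a)$ and $\stc_n(\bar b)$ embed in each other, so they are isomorphic. This proves~\eqref{eq:down}.

By \eqref{eq:up} and~\eqref{eq:down}, $\bar a\equiv\bar b$ holds just when $\bar a\sim_n\bar b$ for all~$n$. The isomorphisms
$\stc_n(\bar a)\simeq\stc_n(\bar b)$ form a finitely branching tree under restriction, so by K\H onig's lemma this
is equivalent to $\bar a\sim\bar b$.
\end{proof}

\begin{Cor}[{\cite[Theorem~2.15]{jer}}]
Modulo~$S_k$, the bounded existential formulas generate all formulas under Boolean operations.
\end{Cor}
\begin{proof}
Let $\varphi(\bar x)$ have rank~$n$, and put $m=d_k(n)$. For tuples of the length of~$\bar x$, there are finitely many
structures $\sT=\stc_m(\bar a)$ up to isomorphism. The truth values of the formulas $\psi_\sT$ determine the $\sim_m$-class
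of a tuple, which determines the truth value of~$\varphi$ by~\eqref{eq:up}.
\end{proof}

\begin{Rem}
In \cite[Theorem~2.10]{jer}, implication~\eqref{eq:up} has $t_k(n)$ in place of $d_k(n)$, where $t_k(0)=0$ and
$t_k(n+1)=k^{\le t_k(n)+1}+t_k(n)+1$. That version follows from ours. The relations $\sim_0$ and $\equiv_0$ coincide by
definition, and $d_k(n)\le t_k(n)$ for $n\ge1$ by induction from $d_k(1)=2\le k+2=t_k(1)$. In fact, induction from
$d_k(2)=k+3$ gives $d_k(n+1)\le t_k(n)+1$ for $n\ge1$, so for $k\ge2$ we save one exponential.

Taking $U=\tc_{m-1}(\bar c)$ for a tuple $\bar c$ of length at most~$q$ handles a whole block of like quantifiers, with the
recursion $m\mapsto m+q\,k^{\le m-1}$. This gives the block version \cite[Theorem~3.11]{jer} in the same way.
\end{Rem}

\begin{Rem}
The case $u\in X$ of Lemma~\ref{lem:step} deals with a situation that the proof of \cite[Lemma~2.9]{jer} seems to pass
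over. The map $g$ constructed there is claimed to respect every element whose members lie in its domain, but this can
fail on the last level of $\tc_n(\bar a)$. For $k=n=1$, $\sA=\sB=\sH_1$, $a=b=e_3$, and $c=e_2$, it has $g(e_2)=e_2$ and
$g(e_1)\ne e_1$. The statement of that lemma is unaffected, as it follows from the construction of~$g$ in our proof
of~\eqref{eq:up} with $m=n$.
\end{Rem}

\section{Conclusion}

The completeness of~$S_k$ comes down to one observation: a finite configuration in which every new element has a new
member can be copied into any model. Over a submodel this condition holds automatically, which gives
Theorem~\ref{thm:main}. Over a finite tuple it is reached after boundedly many forced steps, which gives
Theorem~\ref{thm:eleq}. The latter theorem and its block version supply the bounds on which the decision algorithms of
\cite[Section~3]{jer} are based. We refer to that paper for the algorithms and their running times.

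\end{document}
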